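# Tunneling scaling at nonzero temperature in the 2d random-bond Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-temperature transition of the two-dimensional random-bond Ising model has been argued to be an infinite-randomness critical point of the associated Majorana Hamiltonian, with $\log\varepsilon_{\min}^{-1}\sim L^{\psi}$ and $\psi$ equal to the stiffness exponent $\theta_c$. That argument takes $T\to0$ before $L\to\infty$ and identifies the exponents heuristically. We prove inequalities that hold in every sample and at every temperature. Each eigenvalue equals a ratio of optimized order–disorder correlators, up to a power of $L$ that does not depend on $T$. The log gap is bounded below through a domain-wall free energy, and above by a sum over scales of droplet free energies. Given classical scaling of walls and droplets, this yields $\psi=\theta_c$ at fixed $T>0$, with no assumption of independence between scales. The bounds extend to the whole low-energy spectrum and limit the integrated density of states to $\mathcal O(|\log\varepsilon|^{-2/\theta_c})$.

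---

*Introduction.—* The square-lattice Ising model, $\mathcal H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j$, is a free-fermion problem for any couplings. Up to an explicit factor, its partition function at $\beta=1/T$ is the product of the positive eigenvalues $\varepsilon_{\min}=\varepsilon_1\le\varepsilon_2\le\cdots$ of a pure imaginary Hermitian matrix $\mathbf H$ [1]. We take independent unit-variance gaussian couplings of mean $\mu$. Below the multicritical point, the boundary of the ferromagnet is believed to be governed by a $T=0$ fixed point, at which domain-wall energies grow as $L^{\theta_c}$ with $\theta_c\approx0.15$ [2,3].

Pandey, Mahadevan, Middleton and Fisher (PMMF) [3] proposed that the fermions see this fixed point as one of infinite randomness [4]. They built on the dimer picture of Motrunich, Damle and Huse [5], who tied the lowest states of bipartite hopping models to optimized defects. The PMMF renormalization group (RG) adds frustrated plaquettes in pairs, and its energy increments $r_n$ give eigenvalues $e^{-2\beta r_n}$ when $\beta\to\infty$ at fixed $L$. A heuristic sum over roughly independent scales, supported by ground-state numerics, then gives $r_{\max}\sim L^{\theta_c}$ for the last increment. The extension to $T>0$ rests on the expected stability of the fixed point.

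Here we work at fixed temperature and replace both steps by inequalities. Equations (4)–(9) below hold sample by sample and are unconditional. Turning them into exponents requires classical scaling hypotheses, which we state explicitly and do not prove. In particular, $\theta_c>0$ is an input. No hypothesis is made about the fermions or about an RG flow.

*Defects and droplets.—* We use the $L\times L$ cylinder with free ends, $L\ge100$. This is a planar graph whose faces are the plaquettes and two end faces, at most $L^2$ in all. Symmetric difference is written $\oplus$.

For a set of bonds $\eta$, let $w(\eta)=\sum_{e\in\eta}|J_e|$, and let $\partial\eta$ be the set of faces bordered by an odd number of its bonds. The sets with $\partial\eta=\emptyset$ are the edge boundaries $\delta U$ of sets $U$ of sites. Up to a global flip, spin configurations correspond to sets $\eta$ of unsatisfied bonds with $\partial\eta=\mathcal P$, the set of frustrated faces. At $T=0$ we assume that distinct bond sets have distinct weights, which is true almost surely.

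Given an even set $X$ of faces, reverse the couplings on any $\gamma$ with $\partial\gamma=X$. The resulting sample $J^X$ is unique up to gauge. Define
$$
g(X)=\frac{Z(J^X)}{Z(J)}=\frac{\mathcal Z(\mathcal P\oplus X)}{\mathcal Z(\mathcal P)},\qquad 
\mathcal Z(Q)=\sum_{\partial\eta=Q}e^{-2\beta w(\eta)} .\tag{1}
$$
When $X$ consists of the two end faces, $J^X$ is the antiperiodic sample and $F_{dw}=-T\log g(X)$ is the domain-wall free energy.

Let $B(x,\ell)$ be the box of sites within sup-distance $\ell$ of $x$, with $\ell\le L/25$. Draw $\sigma$ from the Gibbs measure and freeze all spins outside the annulus $B(x,2\ell)\setminus B(x,\ell)$. Let $Z_+$ be the resulting partition function, and $Z_-$ the same with the inner box reversed. The droplet free energy is the thermal average
$$
D(x,\ell)=T\,\langle\log (Z_+/Z_-)\rangle .\tag{2}
$$
It is nonnegative because $\langle Z_-/Z_+\rangle=1$. At $T=0$ it is the cost of the cheapest flip $U$ with $B(x,\ell)\subseteq U\subseteq B(x,2\ell)$, which is the droplet of Refs. [3,6].

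Write $D^X$ for this quantity in the sample $J^X$. Let $D_k(x,\ell)$ be the maximum of $D^X(x,\ell)$ over sets $X$ with $|X|\le 2k$ and no plaquette within $4\ell$ of $x$. Such defects leave the annulus unchanged up to gauge. They affect only the distribution of its boundary spins.

*Spectrum of quantum $\mathbf H$.—* Each site has four corners. A corner $c$ belongs to a site $v(c)$ and a face $p(c)$. For a set $\mathcal C$ of corners, let $X(\mathcal C)$ be the set of faces containing an odd number of them. For even $|\mathcal C|$, the Kadanoff–Ceva correlator [7] has magnitude
$$
W(\mathcal C)=g(X(\mathcal C))\,\Big|\Big\langle\prod_{c\in\mathcal C}\sigma_{v(c)}\Big\rangle_{J^{X(\mathcal C)}}\Big| .\tag{3}
$$
Put $M_k=\max_{|\mathcal C|\le2k}W(\mathcal C)$, so that $M_0=1$. In Appendix A we prove that, for all couplings, all $\beta<\infty$ and all $1\le k\le 2L^2$,
$$
\frac1{80k}\,\frac{M_k}{M_{k-1}}\ \le\ \frac1{\varepsilon_k}\ \le\ 4L^2\,\frac{M_k}{M_{k-1}} .\tag{4}
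$$
The relation between $\mathbf H^{-1}$ and order–disorder correlators is well known [7,8]. Equation (4) uses it to locate every eigenvalue, with an error in $\log\varepsilon_k$ of $\mathcal O(\log L)$ uniformly in $T$.

The PMMF correspondence is the $T\to0$ limit of Eq. (4). Let $E(Q)=\min_{\partial\eta=Q}w(\eta)$ and $r^{(k)}=\lim_{\beta\to\infty}(2\beta)^{-1}\log\varepsilon_k^{-1}$. Then
$$
\sum_{j\le k}r^{(j)}=\max_{|X|\le2k}\big[E(\mathcal P)-E(\mathcal P\oplus X)\big].\tag{5}
$$
The nonzero $r^{(k)}$ are the RG increments in reverse order, with $r^{(1)}=r_{\max}$.

For a lower bound on the log gap, put one corner in each end face. Let $m_L$ be the largest $|\langle\sigma_v\sigma_{v'}\rangle|$ between the two ends of the antiperiodic sample. Equation (4) gives
$$
\log\varepsilon_{\min}^{-1}\ \ge\ -\beta F_{dw}+\log m_L-\log80 .\tag{6}
$$
At $T=0$ this becomes $r_{\max}\ge-F_{dw}/2$.

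*A sum over scales.—* The upper bound is the harder direction. A closed droplet could conceivably be cheap because large positive and negative parts of its boundary cancel. An open defect could then use only the negative parts, giving $\psi>\theta_c$. We show that this cannot happen.

For each $\ell$, fix a maximal set $G_\ell$ of sites with mutual distances at least $\ell$. Let $\mathrm{Top}_k$ denote the sum of the $k$ largest members of a family, or of all members if there are fewer. Define
$$
S_k[h]=\mathrm{Top}_k\{|J_e|\}+\sum_{\ell=1,2,4,\dots\le L/100}\mathrm{Top}_k\{h(x,\ell):x\in G_\ell\}.\tag{7}
$$
Let $J_*=\max_e|J_e|$. Our central result is that, for all couplings, all $\beta<\infty$ and all $k$,
$$
\sum_{j\le k}\log\frac4{\varepsilon_j}\ \le\ C\beta\,S_k[D_k]+Ck\log L\,(\log L+\beta J_*),\tag{8}
$$
with $C$ an absolute constant. Each term on the left is nonnegative, since $\|\mathbf H\|\le4$. For $k=1$, the log gap is controlled by the stiffest droplet at each dyadic scale.

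At $T=0$ the error term can be dropped, and the sample's own droplets suffice:
$$
\sum_{j\le k}r^{(j)}\ \le\ C\,S_k\big[D(x,\ell)+D(x,4\ell)\big].\tag{9}
$$

The proofs are in Appendices B and C, and the idea is as follows. Fix a face $q$ and view $\log g(\{q,f\})$ as a height function of the face $f$. If the pair $\{p,q\}$ lowers the free energy greatly, then $p$ lies on a high hill. In the sample containing that pair, a string running down the hill costs at least the height it descends, up to a logarithm. A droplet whose boundary must cut many level lines is therefore expensive. A bounded number of annuli per scale cut all the level lines, so their free energies bound the height of the hill.

*Critical line.—* Fix $\mu$, $T$ and an exponent $0<\theta\le1$. Write $\|Y\|_s=(\mathbb E|Y|^s)^{1/s}$ for disorder moments. We use two hypotheses.

**(I) Droplets.** For some $s>2/\theta$ and some $K$, we have $\|D_1(x,\ell)\|_s\le K\ell^\theta$ for all $L$, $x$ and $\ell$.

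**(II) Walls.** For some $\alpha>0$ and all large $L$, we have $\mathbb P[F_{dw}\le-\alpha L^\theta]\ge\alpha$. Also, $L^{-\theta}\log m_L\to0$ in probability.

With $\theta=\theta_c$, these express the usual picture of the low-$T$ critical line. Hypothesis (I) is droplet scaling with a tail condition, assumed to survive the insertion of one defect pair elsewhere. Hypothesis (II) says that the scaled wall energy can be negative, as PMMF observe in about 20% of critical ground states. It also says that spin correlations are not as small as $e^{-{\rm const}\cdot L^{\theta}}$, for which any power law suffices.

Under (I) and (II), Eqs. (6) and (8) give (Appendix D)
$$
\mathbb E\big[\log\varepsilon_{\min}^{-1}\big]\asymp L^{\theta}\qquad\text{as }L\to\infty\text{ at fixed }T>0,\tag{10}
$$
where $\asymp$ means that the ratio stays between positive constants. Thus $\psi=\theta_c$, with no multiplicative logarithm.

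Suppose also that $F_{dw}/L^\theta$ has a limiting law that is unbounded below. Then the standard deviation of $\log\varepsilon_{\min}$ is $\asymp L^\theta$ too. This is the unbounded broadening that defines infinite randomness.

At $T=0$ we obtain $\mathbb E[r_{\max}]\asymp L^\theta$. There, (I) is needed only for $D$, and the condition on $m_L$ is not needed.

*Density of states.—* Let $\mathcal N(\varepsilon)=\limsup_{L\to\infty}L^{-2}\,\mathbb E\,\#\{j:\varepsilon_j\le\varepsilon\}$. Suppose that (I) holds for $\max_kD_k$. This is the case if droplets obey the same bound for the worst boundary spins. Then, at fixed $T>0$ and for small $\varepsilon$,
$$
\mathcal N(\varepsilon)\le C\,|\log\varepsilon|^{-2/\theta}.\tag{11}
$$

At $T=0$ there is a matching lower bound. It uses a premise of PMMF's argument, that pieces of a droplet boundary can have negative energy.

**(III) Open walls.** For some $\alpha>0$ and all large $\ell\le L$, each $\ell\times\ell$ block contains, with probability at least $\alpha$, a dual path along which $\sum J_{ij}\sigma_i\sigma_j\le-\alpha\ell^\theta$ in the ground state.

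Under (I) for $D$ and (III), there is $\alpha'>0$ such that
$$
\mathbb E\big[r^{(k)}\big]\asymp(L^2/k)^{\theta/2}\qquad\text{for }1\le k\le\alpha'L^2 .\tag{12}
$$
This fixes the scale of every late RG step. The $k$th step from the end has the energy of a droplet of size $L/\sqrt k$. It is the finite-size form of a Dyson singularity [9], with exponent $2/\theta_c\approx13$.

*Nishimori line.—* On the line $\beta=\mu$, gauge averaging makes the weight of a sample proportional to $e^{-\sum J_e^2/2}Z(J)$. Hence $\mathbb E[g(X)]=1$ for every $X$ [10]. Since $M_1\le\sum_{|X|\le2}g(X)$, Eq. (4) gives $\mathbb E[\varepsilon_{\min}^{-1}]\le4L^6$ with no hypotheses. Tunneling scaling is therefore impossible on this line, including at the multicritical point.

*Open questions.—* What remains to be proved for the gap is classical, namely hypotheses (I) and (II). Two refinements of the inequalities are also open. Can $D_1$ be replaced by $D$ at $T>0$, as it can at $T=0$? Does Eq. (11) have a matching lower bound at $T>0$?

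## Appendix A: Kasteleyn matrix

Write $\mathbf H=iA$. Each site carries a city of four terminals $a=1,2,3,4$, pointing right, up, left and down. Within a city, $A_{ab}=\operatorname{sgn}(b-a)$.

If a bond $e$ joins terminals $a$ and $\bar a$, then $A_{a\bar a}=\nu_a\tanh\beta J_e$. Here $\nu_a=+1$ for right and up terminals and $-1$ for left and down terminals. These signs are reversed on the one column of bonds that closes the cylinder. Terminals pointing out of the free ends have no partner, and we call them dangling. Up to signs of basis vectors, this is the standard matrix [1]. Its row sums give $\|A\|\le4$.

Corner $j$ of a city lies between terminals $j$ and $j+1$ (mod 4). Let $\xi_j$ be the vector on that city equal to $+1$ for $a\le j$ and $-1$ for $a>j$. The unit vectors of the city are $(\xi_1+\xi_4)/2$ and $(\xi_j-\xi_{j-1})/2$ for $j=2,3,4$.

### 1. Correlators as trial vectors

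We show that for each odd set $\mathcal C$ of corners there is a real vector $\varphi^{\mathcal C}$ with
$$
A\varphi^{\mathcal C}=\sum_{c\in\mathcal C}\pm W(\mathcal C\setminus c)\,\xi_c,\qquad 
\|\varphi^{\mathcal C}\|_\infty\le\max_c W(\mathcal C\oplus c),\tag{A1}
$$
and, for every corner $c$,
$$
\xi_c\cdot\varphi^{\mathcal C}=\pm W(\mathcal C\oplus c)+\sum_{c'\in\mathcal C:\ v(c')=v(c)}\pm W(\mathcal C\setminus c').\tag{A2}
$$
These are forms of the linear relations of Refs. [7,8]. We derive them to account for the contact terms and the cylinder geometry.

Give each terminal $a$ two nodes: $a^-$ in corner $a-1$, and $a^+$ in corner $a$. A *frame* at a node in corner $c$ is a pair $(\kappa,\gamma)$ with $\kappa=\pm1$ and $\partial\gamma=X(\mathcal C)\oplus\{p(c)\}$. Its value is
$$
\frac{\kappa}{Z(J)}\sum_\sigma\sigma_{v(c)}\prod_{c'\in\mathcal C}\sigma_{v(c')}\ e^{\beta\sum J^\gamma_{ij}\sigma_i\sigma_j},
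$$
where $J^\gamma$ is $J$ reversed on $\gamma$. The value has magnitude $W(\mathcal C\oplus c)$.

We identify $(\kappa,\gamma)$ with $((-1)^{n_U}\kappa,\gamma\oplus\delta U)$, where $n_U$ counts the inserted spins in $U$ with multiplicity. This identification preserves the value and leaves exactly two frames per node.

Frames are transported along three kinds of link. Below, $e$ is the bond at $a$.

1. From $a^-$ to $a^+$: $(\kappa,\gamma)\to(-\kappa,\gamma\oplus e)$, with $e$ omitted if $a$ is dangling.
2. From $a^-$ to $\bar a^+$: multiply $\kappa$ by $\nu_a$, and also by $-1$ if $e\in\gamma$.
3. From $a^+$ to $(a+1)^-$: multiply $\kappa$ by $-1$ if $a=4$, and also by $-1$ if this corner is in $\mathcal C$.

These rules respect the identification. The links form a planar graph with one cell for each bond, site and face of the lattice. Transport around each cell is trivial:

- Around a bond, the factor is $-\nu_a\nu_{\bar a}=1$.
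- Around a site $v$ carrying $n$ corners of $\mathcal C$, the type-1 links change $\gamma$ by $\delta\{v\}$, which amounts to $(-1)^{n+1}$. The type-3 links give another $(-1)^{n+1}$.
- Around a face containing $n$ corners of $\mathcal C$, the bonds of $\gamma$ give $(-1)^{n+1}$ and those corners give $(-1)^n$. The other factors multiply to $-1$. A plaquette has $\prod\nu=1$ and one corner of type 4. The bottom face has $\prod\nu=-1$, with $L$ corners of type 4 and $L$ dangling terminals. The top face has $\prod\nu=-(-1)^L$, with no corner of type 4 and $L$ dangling terminals.

Frames can therefore be chosen consistently at all nodes. Let $\chi_a^\pm$ be their values, and set $\varphi_a=(\chi_a^--\chi_a^+)/2$. This gives the second part of Eq. (A1).

The identity $\sigma\sinh(y\sigma\sigma')=\sigma'\tanh y\,\cosh(y\sigma\sigma')$, together with links 1 and 2, gives
$$
A_{a\bar a}\varphi_{\bar a}=-\tfrac12(\chi_a^-+\chi_a^+).
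$$
The right side also vanishes at a dangling terminal.

Within a city, put $\Delta_j=\chi_{j+1}^--\chi_j^+$, with $\chi_5^-=-\chi_1^-$. Telescoping gives
$$
(A\varphi)_a=\sum_{b>a}\varphi_b-\sum_{b<a}\varphi_b-\tfrac12(\chi_a^-+\chi_a^+)=\tfrac12\sum_j\Delta_j\,\xi_j(a),
$$
$$
\xi_j\cdot\varphi=-\chi_j^++\tfrac12\sum_i\pm\Delta_i .
$$
By link 3, $\Delta_j=0$ unless its corner $c$ is in $\mathcal C$, in which case $\Delta_j=\pm2W(\mathcal C\setminus c)$. This proves Eqs. (A1) and (A2).

### 2. Eigenvalue bounds

Taking $\mathcal C=\{c\}$ shows that every $\xi_c$ is in the range of $A$, so $A$ is invertible. Each $\varepsilon_j$ occurs twice among its singular values. Let $\rho=M_k/M_{k-1}\ge1$.

*Upper bound in Eq. (4).* Let $\mathcal C_0$ attain $M_{k-1}$. Let $\Pi$ be the orthogonal projection onto the complement of the span of the vectors $A^{-1}\xi_c$ with $c\in\mathcal C_0$. For $c\notin\mathcal C_0$, Eq. (A1) gives
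$$
\Pi A^{-1}\xi_c=\pm\Pi\varphi^{\mathcal C_0\cup c}/M_{k-1}.
$$
Each unit vector is half a sum or difference of two corner vectors. Hence $\Pi A^{-1}=\Pi\Psi$ for a $4L^2\times4L^2$ matrix $\Psi$ with entries of magnitude at most $\rho$. So $A^{-1}$ is within norm $4L^2\rho$ of a matrix of rank at most $2k-2$, and $\varepsilon_k^{-1}\le4L^2\rho$.

*Lower bound in Eq. (4).* If $\rho<20k$, then $\varepsilon_k\le4\le80k/\rho$. Otherwise $M_k$ is attained by a set $\mathcal C$ of exactly $2k$ corners.

Let $\Phi$ and $\Xi$ have columns $\varphi^{\mathcal C\setminus c}/M_{k-1}$ and $\xi_c$ respectively, for $c\in\mathcal C$. Then $\|\Xi\|\le4$. By Eq. (A1), $A\Phi=\Xi R$, where the entries of $R$ have magnitude at most 1. Thus $\|A\Phi\|\le8k$.

By Eq. (A2), $\Xi^{\mathsf T}\Phi$ is $\mathrm{diag}(\pm\rho)$ plus a matrix with entries of magnitude at most 5. The latter has norm at most $10k\le\rho/2$. Therefore $|\Phi y|\ge\rho|y|/8$ for all $y$. The range of $\Phi$ has dimension $2k$, and on it $|A\varphi|\le(64k/\rho)|\varphi|$. The min-max principle gives $\varepsilon_k\le64k/\rho$.

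### 3. Zero-temperature limit

As $\beta\to\infty$, the spin correlator in Eq. (3) tends to $\pm1$. Every $X$ equals $X(\mathcal C)$ for some $\mathcal C$ of the same size. Equation (5) then follows from Eq. (4).

The maximum in Eq. (5) may be restricted to $X\subseteq\mathcal P$. Indeed, if $p\in X\setminus\mathcal P$, the optimal $\eta$ contains a path from $p$ to another face of $\partial\eta$. Deleting it lowers both $w(\eta)$ and $|X\setminus\mathcal P|$, without increasing $|X|$.

The RG of Ref. [3], with end faces counted as plaquettes, forms $\mathcal P_{n+1}$ from $\mathcal P_n$ by adding the cheapest pair. We check by induction that $\mathcal P_n$ minimizes $E$ among subsets of $\mathcal P$ of size $2n$.

Let $Q$ be optimal at size $2n+2$. The symmetric difference of the optimal bond sets for $Q$ and $\mathcal P_n$ contains edge-disjoint paths pairing up $Q\oplus\mathcal P_n$. By counting, one of them has both ends $p,q$ in $Q\setminus\mathcal P_n$. Exchanging it between the two bond sets gives
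$$
E(\mathcal P_n\cup\{p,q\})+E(Q\setminus\{p,q\})\le E(\mathcal P_n)+E(Q).
$$
Since $E(Q\setminus\{p,q\})\ge E(\mathcal P_n)$, we get $E(\mathcal P_{n+1})\le E(Q)$. So Eq. (5) is the sum of the last $k$ increments.

## Appendix B: Loops and annuli

A *loop* is a simple cycle of bonds. It *crosses* the annulus $(x,\ell)$ if it has a site in $B(x,\ell)$ and a site outside $B(x,8\ell)$.

Here we show that any even set $X$ of faces can be split into pairs $\{p_i,q_i\}$, $i=1,\dots,|X|/2$, with the following properties. Write $X_i$ for the union of the pairs with index at least $i$. There are sets $\mathcal E_i$ of bonds and $\mathcal A_i$ of annuli, with $x\in G_\ell$ and $\ell\le L/100$ dyadic, such that:

- **(a)** Every loop separating $p_i$ from $q_i$ contains a bond of $\mathcal E_i$ or crosses an annulus of $\mathcal A_i$.
- **(b)** For $(x,\ell)\in\mathcal A_i$, no plaquette of $X_i$ is within $4\ell$ of $x$.
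- **(c)** Each $\mathcal E_i$ has at most $C$ bonds, and each $\mathcal A_i$ has at most $C$ annuli per scale. A given bond or annulus occurs for at most $C$ values of $i$.

Place each plaquette at its center, and each end face at a fixed boundary site. Repeatedly remove a closest pair of plaquettes from $X$, and call their distance $d_i$. If $X$ contains end faces, two faces remain at the end. They form the last pair, with $d_i=L$. The $d_i$ are nondecreasing, and the plaquettes of $X_i$ have mutual distances at least $d_i$.

Let $\mathcal E_i$ consist of the bonds with an endpoint within 400 of $p_i$ or $q_i$. Let $\mathcal A_i$ consist of the annuli that satisfy (b), have $100\ell\le d_i$, and have $x$ within $1000\ell$ of $p_i$ or $q_i$.

In (c), only the multiplicity of an annulus needs comment. Once $d_i\ge100\ell$, the remaining plaquettes are $100\ell$ apart. Only boundedly many of them lie within $1000\ell$ of a given $x$.

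For (a), let $\Gamma$ separate $p_i$ from $q_i$, and put $R=\min(\operatorname{diam}\Gamma,d_i)$. Then $\Gamma$ has a site $v$ within $4R$ of $p_i$ or $q_i$:

- If $R\ge L/4$, any site of $\Gamma$ will do.
- If $R=\operatorname{diam}\Gamma<L/4$, then $\Gamma$ lies in a box that does not wrap around the cylinder, and it encloses one of the two faces.
- If $R=d_i<L/4$, then $\Gamma$ cuts a shortest path of plaquettes between them.

If $R<100$, then $\Gamma$ contains a bond of $\mathcal E_i$. Otherwise choose dyadic $\ell$ with $100\ell\le R<200\ell$. If $v$ is within $10\ell$ of a plaquette of $X_i$, move along $\Gamma$ until the distance from that plaquette first reaches $10\ell$. This displaces $v$ by at most $21\ell$ and leaves it at least $10\ell$ from every plaquette of $X_i$.

Now choose $x\in G_\ell$ within $\ell$ of $v$. Then $(x,\ell)\in\mathcal A_i$, and $\Gamma$ crosses it because $\operatorname{diam}\Gamma\ge100\ell$.

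By (c), for $|X|\le2k$ and any $h\ge0$,
$$
\sum_i\Big[\sum_{e\in\mathcal E_i}|J_e|+\sum_{(x,\ell)\in\mathcal A_i}h(x,\ell)\Big]\le C\,S_k[h].\tag{B1}
$$

## Appendix C: More on droplets

We prove Eqs. (8) and (9). Exchanging a path between two configurations is a standard device [11]. The normalization that makes errors add along a path has a counterpart for perfect matchings in the hole-relocation lemma of Ref. [12]. Our level lines are a thermal analog of Sebő's level sets of distances [13].

### 1. Moving a defect

Write $g(f_1f_2\cdots)$ for $g(\{f_1\}\oplus\{f_2\}\oplus\cdots)$, so that repeated faces cancel. If $f$ and $f'$ share a bond $e$, toggling that bond gives
$$
g(X\oplus f\oplus f')\le e^{2\beta|J_e|}g(X).\tag{C1}
$$

If $X\oplus Y=f_0\oplus f_1\oplus f_2\oplus f_3$, then
$$
g(X)g(Y)\le\sum_{j=1}^3g(X\oplus f_0\oplus f_j)\,g(Y\oplus f_0\oplus f_j).\tag{C2}
$$
This is trivial if $f_0$ equals another $f_j$. Otherwise, take $\partial\eta=\mathcal P\oplus X$ and $\partial\eta'=\mathcal P\oplus Y$. The set $\eta\oplus\eta'$ contains a dual path $\pi$ from $f_0$ to some other $f_j$. Choose $\pi$ by a fixed rule that depends only on $\eta\oplus\eta'$. The map $(\eta,\eta')\mapsto(\eta\oplus\pi,\eta'\oplus\pi)$ preserves $\eta\oplus\eta'$, so it is injective. It also preserves $w(\eta)+w(\eta')$, which gives Eq. (C2).

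Now fix distinct faces $p,q$. Set
$$
u(f)=g(qf),\qquad g'(ab)=g(pqab)/g(pq).
$$
Thus $u(q)=1$, and $g'$ is the defect ratio in the sample $J^{\{p,q\}}$.

For adjacent faces $f,f'$, apply Eq. (C2) with $X=q\oplus a\oplus b\oplus f'$, $Y=q\oplus f$ and $f_0=f$:
$$
g(qabf')\,u(f)\le g(qabf)\,u(f')+g(qbff')\,u(a)+g(qaff')\,u(b).
$$
Using Eq. (C1) on the last two terms,
$$
\frac{g(qabf')}{u(f')}\le\frac{g(qabf)}{u(f)}+2e^{2\beta J_*}\frac{u(a)u(b)}{u(f)u(f')}.
$$
Summing along any dual path from $a$ to $p$ yields
$$
g'(ab)\le\frac{u(b)}{u(a)}+2e^{2\beta J_*}u(a)u(b)\sum_{ff'\in\text{path}}\frac1{u(f)u(f')}.\tag{C3}
$$

### 2. Level lines

For $0\le t<\log u(p)$, let $\Omega_t$ be the connected component of $\{f:u(f)>e^t\}$ that contains $p$. It does not contain $q$.

Take the component of the complement of $\Omega_t$ that contains $q$. Both this component and its complement are connected, so by planar duality its boundary is a loop $\Gamma_t$. This loop separates $p$ from $q$. Each of its bonds has a face of $\Omega_t$ on one side and a face with $u\le e^t$ on the other.

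Let $t\le t'$. Call a face $a$ *high* if it is in $\Omega_{t'}$ and borders $\Gamma_{t'}$. Call a face $b$ *low* if $u(b)\le e^t$.

By Eq. (C1), a high face has $e^{t'}<u(a)\le e^{t'+2\beta J_*}$. It is joined to $p$ by a path in $\Omega_{t'}$ of at most $L^2$ steps. Equation (C3) therefore gives, for high $a$ and low $b$,
$$
g'(ab)\le3L^2e^{4\beta J_*}e^{-(t'-t)}.\tag{C4}
$$

### 3. Droplets that cut level lines

Suppose that both $\Gamma_t$ and $\Gamma_{t'}$ cross $(x,\ell)$. We claim that
$$
t'-t\le\tfrac12\beta D^{\{p,q\}}(x,\ell)+\lambda,\qquad\lambda=\log(6L^6)+4\beta J_* .\tag{C5}
$$

Work in the sample $J^{\{p,q\}}$, with frustrated set $\mathcal P'=\mathcal P\oplus\{p,q\}$. Call a bond frozen if both its ends are in $B(x,\ell)$, or both are outside $B(x,2\ell)$.

Both regions are connected. The restriction $\omega$ of $\eta$ to the frozen bonds therefore fixes the spins in each region up to a sign. Configurations with a given $\omega$ fall into two classes, according to the relative sign. Let their total weights be $\mathcal Z_\omega^\pm$. Jensen's inequality gives
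$$
e^{-\beta D^{\{p,q\}}/2}\le\big\langle\sqrt{Z_-/Z_+}\big\rangle=\frac2{\mathcal Z(\mathcal P')}\sum_\omega\sqrt{\mathcal Z_\omega^+\mathcal Z_\omega^-}.\tag{C6}
$$

If $\eta$ and $\eta'$ are in opposite classes, then $\eta\oplus\eta'=\delta U$ with $B(x,\ell)\subseteq U\subseteq B(x,2\ell)$. This cut contains a minimal cut separating the two connected frozen regions. A minimal cut is a single dual cycle. Both $\Gamma_t$ and $\Gamma_{t'}$ share a bond with that cycle, so $\eta\oplus\eta'$ contains a path from a high face to a low face.

Exchange this path as in the proof of Eq. (C2). It uses no frozen bond, so $\omega$ is unchanged. Let $\mathcal Z_\omega(ab)$ be the weight of bond sets with restriction $\omega$ and boundary $\mathcal P'\oplus\{a,b\}$. Then
$$
\mathcal Z_\omega^+\mathcal Z_\omega^-\le\sum_{a\text{ high},\,b\text{ low}}\mathcal Z_\omega(ab)^2\le\Big(\sum_{a\text{ high},\,b\text{ low}}\mathcal Z_\omega(ab)\Big)^2 .
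$$
The right side of Eq. (C6) is thus at most $2\sum_{a,b}g'(ab)$. This sum has at most $L^4$ terms, each bounded by Eq. (C4). This proves Eq. (C5).

### 4. Summing over scales

Suppose that $\mathcal E$ and $\mathcal A$ satisfy property (a) of Appendix B for the pair $p,q$.

By Eq. (C1), the levels $t$ for which $\Gamma_t$ contains a given bond $e$ lie in an interval of length $2\beta|J_e|$. By Eq. (C5), those for which $\Gamma_t$ crosses a given annulus lie in an interval of length $\beta D^{\{p,q\}}/2+\lambda$. These intervals cover $[0,\log g(pq))$, so
$$
\log g(pq)\le2\beta\sum_{e\in\mathcal E}|J_e|+\sum_{(x,\ell)\in\mathcal A}\big[\tfrac12\beta D^{\{p,q\}}(x,\ell)+\lambda\big].\tag{C7}
$$
The inequality is trivial if $g(pq)\le1$.

For $|X|\le2k$, use the pairs of Appendix B to write $g(X)=\prod_ig(X_i)/g(X_{i+1})$. Apply Eq. (C7) to the $i$th factor, starting from the sample $J^{X_{i+1}}$. The droplets that appear are $D^{X_i}$, which are at most $D_k$ by property (b). Equation (B1) and property (c) give
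$$
\log g(X)\le C\beta S_k[D_k]+Ck\lambda\log L .
$$
Finally, $M_k\le\max_{|X|\le2k}g(X)$, and Eq. (4) gives $\prod_{j\le k}\varepsilon_j^{-1}\le(4L^2)^kM_k$. This proves Eq. (8).

### 5. Zero temperature

We use the Edmonds–Johnson theorem [14], applied to spin glasses in Ref. [15]. For a planar graph it states that there are weights $y_\Gamma\ge0$ on frustrated loops such that
$$
\sum_{\Gamma\ni e}y_\Gamma\le|J_e|\quad\text{for every bond }e,\qquad\sum_\Gamma y_\Gamma=E(\mathcal P).
$$
Hence $w(\eta)\ge\sum_\Gamma y_\Gamma|\eta\cap\Gamma|$ for every bond set $\eta$. A frustrated loop has an odd number of unsatisfied bonds. In the ground state $\eta_0$, each loop with $y_\Gamma>0$ must therefore have exactly one, which we call $e_\Gamma$.

A frustrated loop that separates none of the pairs of $X$ stays frustrated in $J^X$. So $E(\mathcal P)-E(\mathcal P\oplus X)$ is at most the total weight of the loops that separate some pair.

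Flipping a set $U$ costs at least
$$
2\sum_\Gamma y_\Gamma\big(|(\eta_0\oplus\delta U)\cap\Gamma|-1\big).
$$
Every term is nonnegative. A loop that meets $\delta U$ and has $e_\Gamma\notin\delta U$ contributes at least $4y_\Gamma$.

The optimal droplets at $(x,\ell)$ and $(x,4\ell)$ have disjoint boundaries. A loop crossing $(x,\ell)$ meets both, and $e_\Gamma$ lies on at most one of them. Therefore
$$
\sum_{\Gamma\text{ crossing }(x,\ell)}y_\Gamma\le\tfrac14\big[D(x,\ell)+D(x,4\ell)\big].
$$
The loops through a bond $e$ have total weight at most $|J_e|$. Property (a) and Eqs. (B1) and (5) now give Eq. (9).

## Appendix D: Disorder averages

Constants here may depend on $T$, $\mu$ and the constants in the hypotheses.

### 1. The sum over scales

For $N$ nonnegative variables, each with $s$-norm at most $a$, Hölder's inequality gives
$$
\|\mathrm{Top}_k\|_s\le\min(k,N)^{1-1/s}N^{1/s}a .
$$
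No independence is needed. Suppose $\|h(x,\ell)\|_s\le K\ell^\theta$. Since $|G_\ell|\le C(L/\ell)^2$, for $k\le2L^2$ we find
$$
\|S_k[h]\|_s\le Ck\Big(\frac{L^2}k\Big)^{1/s}\Big[1+\sum_{\ell\le L/\sqrt k}\ell^{\theta-2/s}\Big]+CL^2\sum_{\ell>L/\sqrt k}\ell^{\theta-2}\le Ck\Big(\frac{L^2}k\Big)^{\theta/2}.\tag{D1}
$$
Both dyadic sums are dominated by $\ell\approx L/\sqrt k$, because $2/s<\theta<2$.

### 2. The gap

For gaussian couplings, $\|J_*\|_s\le C\sqrt{\log L}$. Under (I), Eqs. (8) and (D1) give
$$
\|\log(4/\varepsilon_{\min})\|_s\le CL^\theta .
$$
Under (II), Eq. (6) shows that this nonnegative variable exceeds $\beta\alpha L^\theta/2$ with probability at least $\alpha/2$ for large $L$. This proves Eq. (10). At $T=0$ the same argument applies, using Eq. (9) and $r_{\max}\ge-F_{dw}/2$.

If the limiting law of $F_{dw}/L^\theta$ is unbounded below, Eq. (6) shows that the variable exceeds its mean by $L^\theta$ with probability bounded away from zero. Its standard deviation is then at least of order $L^\theta$. It is at most of that order because $s>2$.

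### 3. The density of states

Let $N_L$ count the $\varepsilon_j\le\varepsilon$. A much larger cylinder can be turned into disjoint $L\times L$ cylinders, plus a negligible remainder, by changing $\mathcal O(L)$ bonds per block. Each bond is a perturbation of rank at most two. By interlacing,
$$
\mathcal N(\varepsilon)\le L^{-2}\,\mathbb E[N_L]+C/L .
$$

Put $\tau=\log(4/\varepsilon)$ and $L=\lceil\tau^{2/\theta}\rceil$. If $N_L\ge k$, the left side of Eq. (8) is at least $k\tau$. For small $\varepsilon$, the last term of Eq. (8) is below $k\tau/2$ unless $J_*$ is at least of order $\tau/\log\tau$. That event has probability $o(L^{-2})$.

Markov's inequality and Eq. (D1) give
$$
\mathbb P[N_L\ge k]\le(C\tau k^{-\theta/2})^s+o(L^{-2}).
$$
Use this bound for $k>\tau^{2/\theta}$, and the trivial bound 1 for smaller $k$. Since $s\theta/2>1$, summing over $k\le2L^2$ gives $\mathbb E[N_L]\le C\tau^{2/\theta}$. Hence $\mathcal N(\varepsilon)\le C\tau^{-2/\theta}$, which is Eq. (11).

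### 4. Late RG steps

Let $V_k=\mathbb E\sum_{j\le k}r^{(j)}$. Equations (9) and (D1) give $V_k\le CL^\theta k^{1-\theta/2}$.

For the reverse bound, take $k$ disjoint blocks of side $\ell=\lfloor L/\lceil\sqrt k\,\rceil\rfloor$. This side is large enough for (III) when $k/L^2$ is small. In each block that has a path as in (III), reverse the couplings along that path.

This toggles at most $2k$ faces. It lowers the energy of the old ground state by at least $2\alpha\ell^\theta$ per path. By Eq. (5), $V_k\ge\alpha^2k\ell^\theta$, and so $V_k\asymp L^\theta k^{1-\theta/2}$.

Since $r^{(k)}$ is nonnegative and nonincreasing, for any integer $n\ge1$,
$$
\frac{V_{nk}-V_k}{nk}\le\mathbb E[r^{(k)}]\le\frac{V_k}k .
$$
Choosing $n$ to be a sufficiently large constant proves Eq. (12).
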